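\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\bA}{\mathbb{A}_{\mathrm{inf}}}
\newcommand{\bB}{\mathbb{B}_{\mathrm{dR}}^{+}}
\newcommand{\Bp}{B_{\mathrm{dR}}^{+}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\dR}{\mathrm{dR}}
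\newcommand{\ldR}{\mathrm{log\,dR}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\proet}{\text{\rm pro\'et}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cG}{\check{\Gamma}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Bock}{Bock}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The de Rham lattice of a semistable model via the generic fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{C}esnavi\v{c}ius and Koshikawa proved that the logarithmic de Rham cohomology of a proper
semistable model of a $p$-adic variety is, when torsion free, the lattice that the Fargues
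equivalence attaches to the \'etale cohomology of the variety. We give a short proof of their
theorem, including the description of $\Ainf$-cohomology as the corresponding
Breuil--Kisin--Fargues module. No crystalline cohomology is used: the comparison maps come from
the Poincar\'e lemma on the generic fiber, and the model enters through one computation with
Koszul complexes. For algebraic models we also show, by Grothendieck duality, that the image of
logarithmic de Rham cohomology is independent of the model and functorial even in the presence
of torsion. This answers a question of theirs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lattices in de Rham cohomology}\label{question}
Let $K$ be a complete, discretely valued extension of $\mathbb{Q}_p$ whose residue field $k$ is
perfect. Each proper semistable $\cO_K$-model $\cX$ of a proper smooth $K$-scheme $X$ supplies a
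lattice
\[
\Lambda^i(\cX):=\im\bigl(H^i_{\ldR}(\cX/\cO_K)\to H^i_{\dR}(X/K)\bigr).
\]
The starting point of \cite{CK19} is the following question.
\begin{itemize}
\item Is $\Lambda^i(\cX)$ independent of $\cX$?
\end{itemize}
The main theorem of \emph{op.~cit.}~shows that it is for models without torsion in degrees $i$
and $i+1$, by identifying $\Lambda^i(\cX)$ with a lattice built from \'etale cohomology. Our
principal aim is to give a simpler proof of that theorem. We first recall the lattice, using the
notation of \S\ref{setup}.

\subsection{The lattice determined by \'etale cohomology}\label{fargues}
A finite free \emph{Breuil--Kisin--Fargues module} is a finite free $\Ainf$-module $M$ with an
isomorphism $(\varphi^*M)[\frac1{\varphi(\xi)}]\cong M[\frac1{\varphi(\xi)}]$. Let $T$ be a
finite free $\Z_p$-module and $\Xi\subset T\otimes\BdR$ a $\Bp$-lattice. By a theorem of Fargues
\cite[4.26, 4.28]{BMS18}, there is exactly one such module $M\subset T\otimes\Ainf[\frac1\mu]$
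whose Frobenius is induced by $1\otimes\varphi$ and for which
\begin{equation}\label{fargues-char}
M[\tfrac1\mu]=T\otimes_{\Z_p}\Ainf[\tfrac1\mu]
\qquad\text{and}\qquad M\otimes_{\Ainf}\Bp=\Xi.
\end{equation}
For a proper smooth rigid space $X$ over $K$, take $T:=H^i_{\et}(X_C,\Z_p)/\mathrm{tors}$ and
$\Xi:=H^i_{\dR}(X/K)\otimes_K\Bp$, embedded by the de Rham comparison isomorphism. Write $M(T)$
for the resulting module. It is stable under the Galois group $G$, and $M(T)/\xi$ is an
$\cO_C$-lattice in $\Xi/\xi=H^i_{\dR}(X/K)\otimes_KC$. Following \cite[\S8]{CK19}, set
\[
L^i_{\dR}(X):=(M(T)/\xi)^G=(M(T)/\xi)\cap H^i_{\dR}(X/K).
\]
Since $H^i_{\dR}(X/K)=(T\otimes\BdR)^G$, this $\cO_K$-lattice is a functor of the
$G$-representation $T$, and so of $X$.

\begin{thm}[{\cite[Theorem 8.7]{CK19}}]\label{main}
Let $\cX$ be a proper $p$-adic formal $\cO_K$-scheme that is semistable in the sense of
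\S\ref{setup}, with generic fiber $X$, and set $\fX:=\cX\wh\otimes_{\cO_K}\cO_C$. Suppose that
$H^i_{\ldR}(\cX/\cO_K)$ and $H^{i+1}_{\ldR}(\cX/\cO_K)$ are $\cO_K$-free. Then
$T:=H^i_{\et}(X_C,\Z_p)$ is $\Z_p$-free,
\[
M(T)\cong H^i_{\Ainf}(\fX)
\]
as Breuil--Kisin--Fargues modules with $G$-action, and
\[
L^i_{\dR}(X)=H^i_{\ldR}(\cX/\cO_K)\qquad\text{inside}\qquad H^i_{\dR}(X/K).
\]
\end{thm}

The statement for schemes follows by $p$-adic completion and GAGA.

\subsection{The method}
The proof in \cite{CK19} constructs a de Rham comparison for the complex $A\Omega_\fX$ (\S4
there), a crystalline comparison over $A_{\mathrm{cris}}$ (\S5), and a comparison between
crystalline and $\Bp$-cohomology (\S6). It then checks that these are compatible with each other
and with the de Rham comparison isomorphism. The crystalline theory is needed to show that
$H^i_{\Ainf}(\fX)$ is a Breuil--Kisin--Fargues module and to locate its $\Bp$-lattice. Two
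observations let us avoid it.

Firstly, $A\Omega_\fX/\xi$ is represented by a Bockstein complex. This complex maps to its
analogue for $\bB$, which the Poincar\'e lemma identifies with the de Rham complex of the generic
fiber. The de Rham comparison for $A\Omega_\fX$ thus becomes the assertion that a given map of
complexes is injective with a given image. Such an assertion may be checked in a single system of
coordinates, with nothing to glue. Moreover, all the maps come from the one diagram
\eqref{diagram}, so they are compatible by construction.

Secondly, under the hypothesis of Theorem \ref{main}, the freeness of $H^i_{\Ainf}(\fX)$ follows
from a count of ranks in a minimal complex (Lemma \ref{free}).

The results from $p$-adic Hodge theory that we use are those stated in \S\ref{fargues} and
\S\ref{quoted}, and none of them involves a model. We do not reprove the crystalline comparisons
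of \cite{CK19} or the semistable conjecture, which is deduced from them there.

\subsection{Models with torsion}
For schemes, the independence and the functoriality of $\Lambda^i(\cX)$ have a proof that uses
neither $p$-adic Hodge theory nor any hypothesis on torsion. It is given in
\S\ref{section-duality}, which does not depend on \S\S\ref{section-local}--\ref{section-lattice}.

\begin{thm}\label{torsion}
Let $\cX$ and $\cY$ be proper semistable $\cO_K$-schemes with generic fibers $X$ and $Y$. For
every $K$-morphism $g\colon Y\to X$ and every $i$, we have
$g^*\Lambda^i(\cX)\subset\Lambda^i(\cY)$. In particular, the question of \S\ref{question} has a
positive answer.
\end{thm}

\subsection{Earlier work}
The theory of $A\Omega$, including the Bockstein description of $A\Omega/\xi$, is due to
Bhatt--Morrow--Scholze \cite{BMS18}. Our \S\ref{section-local} is a shortened form of the local
analysis of \cite{BMS18}, \cite{Bha18}, and \cite[\S3]{CK19}. The perfectoid cover, its
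decomposition, and the use of descent to a discretely valued field are taken from the last of
these, and Lemma \ref{almost} is a variant of a criterion of Bhatt that is also used there. Le
Bras \cite{LB18} studied the d\'ecalage of rational period sheaves and related it to $A\Omega$.
The comparison of $L\eta_\xi\bB$ with the de Rham complex through the Poincar\'e lemma is in the
work of Bosco \cite[\S6]{Bos21}, \cite[\S5]{Bos23}. The filtered point of view on $L\eta$ goes back
to Deligne \cite[1.3]{Del71}; see also \cite[\S5]{BMS19}. What we add is the use of this rational
comparison to define the integral one, and the resulting removal of the crystalline step. Other
routes to Breuil--Kisin--Fargues modules, for more general log schemes, go through logarithmic
prismatic cohomology; see \cite{KY23} and \cite{DDY26}.

For curves, Cais \cite{Cai09} constructed canonical lattices by Grothendieck duality. The use of
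duality in place of resolution of singularities is in the spirit of \cite{CR11}, and
\cite{Ama26} and \cite{MRS26} treat related questions for the cohomology of the structure sheaf.
We know of no earlier proof of Theorem \ref{torsion}.

\subsection{The setup}\label{setup}
The following notation is in force throughout.
\begin{itemize}
\item We set $C:=\wh{\overline K}$, $G:=\mathrm{Gal}(\overline K/K)$, and
$A:=\Ainf=W(\cO_C^\flat)$. We fix $\epsilon=(1,\zeta_p,\dots)\in\cO_C^\flat$ and set
\[
\mu:=[\epsilon]-1,\qquad\mu_m:=\varphi^{-m}(\mu),\qquad f:=\mu_1,\qquad\xi:=\mu/f.
\]
Thus $A/\xi=\cO_C$, the image of $f$ in $\cO_C$ is $\zeta_p-1$, and $\xi\equiv p \bmod f$. The
ideals $(p,\xi)$ and $(p,\mu)$ define the same topology. For a complex $M$, the quotient $M/a$ is
the derived one.

\item An element of an $A$-module is \emph{almost zero} if it is killed by $[x]$ for every $x$ in
the maximal ideal $\mathfrak m^\flat\subset\cO_C^\flat$. Modules that consist of such elements
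form a Serre subcategory.

\item A $p$-adic formal $\cO_K$-scheme $\cX$ is \emph{semistable} if it has an \'etale cover by
affines $\cU$ that admit an \'etale map
\begin{equation}\label{chart}
\cU\to\Spf\bigl(\cO_K\{t_0,\dots,t_r,t_{r+1}^{\pm1},\dots,t_d^{\pm1}\}/(t_0\cdots t_r-\pi)\bigr)
\end{equation}
with $\pi\in\cO_K$ a nonzero nonunit; here $d$, $r$, and $\pi$ may depend on $\cU$. (Inverting
$t_{r+1},\dots,t_d$ is no restriction, since locally $t_j$ or $t_j+1$ is a unit.) We call such
$\cU$ \emph{small} and write $U$ for the generic fiber of $\cU$. Semistable schemes are defined in
the same way, with polynomial rings.

\item We write $\omega^\bullet$ for the logarithmic de Rham complex of $\cX/\cO_K$, whose
cohomology is $H^*_{\ldR}(\cX/\cO_K)$. It is a subcomplex of the de Rham complex of the generic
fiber. In a chart \eqref{chart}, $\omega^n$ is free on the forms
$d\log t_I:=\bigwedge_{j\in I}d\log t_j$ for $I\subset\{1,\dots,d\}$ with $|I|=n$.

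\item With $\nu\colon(X_C)_{\proet}\to\fX_{\et}$ the projection and
$\bA:=W(\wh\cO^{+,\flat})$, one sets $A\Omega_\fX:=L\eta_\mu R\nu_*\bA$. The groups
$H^i_{\Ainf}(\fX)$ are the cohomology of $R\Gamma_{\Ainf}(\fX):=R\Gamma(\fX_{\et},A\Omega_\fX)$.
\end{itemize}

\subsection{The results that we quote}\label{quoted}
Let $X$ be a proper smooth rigid space over $K$. We identify $(X_C)_{\proet}$ with
$X_{\proet}/X_{\overline K}$, as in \cite[3.15]{Sch13}.
\begin{enumerate}
\item[(a)] (\cite[\S4, 6.3, 6.5]{Sch13}.) Affinoid perfectoids $V$ form a basis of
$(X_C)_{\proet}$. We have $\bA(V)=W(\wh\cO^+(V)^\flat)$, and $\bB(V)$ is $\xi$-adically complete.
For $n>0$, the module $H^n(V,\bA)$ is almost zero and $H^n(V,\bB)=0$. The element $\mu$ is a
nonzerodivisor on both sheaves, $\bA/\xi=\wh\cO^+$, and $\bB/\xi=\wh\cO$.

\item[(b)] (The Poincar\'e lemma, \cite[6.10, 6.13]{Sch13}, \cite{Sch16}.) There is a filtered
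$\bB\otimes_K\cO_X$-algebra $\cO\bB$ with $\gr^0=\wh\cO$ and a $\bB$-linear connection $\nabla$.
Filter its de Rham complex $\cP:=\cO\bB\otimes\Omega^\bullet_X$ by
$\Fil^n\cP:=\Fil^{n-\bullet}\cO\bB\otimes\Omega^\bullet_X$. Then $\xi^n\bB\to\Fil^n\cP$ is a
quasi-isomorphism for every $n\ge0$.

\item[(c)] (\cite[5.7]{BMS18}, \cite[7.11, 8.4]{Sch13}.) The natural maps
\begin{gather*}
H^i_{\et}(X_C,\Z_p)\otimes A[\tfrac1\mu]\to H^i(X_C,\bA)[\tfrac1\mu],\\
H^i_{\et}(X_C,\Z_p)\otimes\BdR\to H^i(X_C,\bB)[\tfrac1\xi]
\leftarrow H^i_{\dR}(X/K)\otimes_K\BdR
\end{gather*}
are bijective, where the last one is induced by $\Omega^\bullet_X\to\cP\simeq\bB$. The second line
is the de Rham comparison isomorphism.

\item[(d)] (\cite[6.4, 6.11]{BMS18}.) For a complex $M$ in degrees $\ge0$ with $a$-torsion free
terms, $\eta_aM\subset M$ is the subcomplex with terms
$\{x\in a^nM^n:\partial x\in a^{n+1}M^{n+1}\}$. Functorially, $H^n(\eta_aM)\cong aH^n(M)$. Hence
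$\eta_a$ induces a functor $L\eta_a$ on the derived category, which preserves derived completeness
of complexes of modules. We have $\eta_\mu=\eta_\xi\eta_f$.

\item[(e)] (\cite[7.3, 7.5]{BMS18}.) Let $\Delta=\Z_p^d$ have basis $\gamma_1,\dots,\gamma_d$ and
dual basis $\chi_1,\dots,\chi_d$. For an inverse limit $M$ of discrete $\Delta$-modules, each
killed by a power of $p$, the Koszul complex $\Kos(M):=\Kos(M;\gamma_1-1,\dots,\gamma_d-1)$
computes $R\Gamma_{\cont}(\Delta,M)$. If $M$ is a ring with the trivial action, then the cup
products $\chi_I$ with $|I|=n$ form an $M$-basis of $H^n_{\cont}(\Delta,M)$.
\end{enumerate}

\section{The local computation}\label{section-local}

In this section, we fix a small $\cU=\Spf(R_0)$ with a chart \eqref{chart} and compute
$L\eta_fR\Gamma(U_C,\bA)$ modulo $\xi$ (see Proposition \ref{local}). Almost purity reduces this
to group cohomology up to almost zero errors, which the following lemma will remove.

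\begin{lemma}\label{almost}
Let $M\to M'$ be a map of derived $p$-adically complete objects of $D(A)$ whose cone $N$ has
almost zero cohomology. If no $H^n(M/f)$ has a nonzero almost zero element, then
$fH^n(M)\to fH^n(M')$ is bijective for all $n$.
\end{lemma}

\begin{proof}
We first show that $f$ kills $H^n(N)$. Since $f$ maps to $0$ in $W(\overline k)$, we have
$f=\sum_{j\ge0}[x_j]p^j$ with $x_j\in\mathfrak m^\flat$. Set $f_l:=\sum_{j\ge l}[x_j]p^{j-l}$. For
$y\in H^n(N)$ we have $f_ly=pf_{l+1}y$, so $p^{-l}\mapsto f_ly$ defines a homomorphism
$\Z[\frac1p]\to H^n(N)$. It vanishes because $H^n(N)$ is derived $p$-adically complete. Thus
$fy=0$.

The connecting maps $H^{n-1}(N/f)\to H^n(M/f)$ vanish because their sources are almost zero. This
has two consequences. Firstly, $H^n(M/f)\to H^n(M'/f)$ is injective, and hence so is
$H^n(M)/fH^n(M)\to H^n(M')/fH^n(M')$. Secondly, $H^n(M)\to H^n(M')$ is injective. Indeed, the map
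$H^{n-2}(N/f)\to H^{n-1}(N)$ is surjective because $f$ kills its target, and its composite with
$H^{n-1}(N)\to H^n(M)$ factors through the zero map $H^{n-2}(N/f)\to H^{n-1}(M/f)$.

Finally, let $y\in H^n(M')$. Since $f$ kills $H^n(N)$, the element $fy$ comes from some
$x\in H^n(M)$, and $x\in fH^n(M)$ by the first consequence.
\end{proof}

\subsection{The perfectoid cover}\label{cover}
Set $R:=R_0\wh\otimes_{\cO_K}\cO_C$ and choose
$\pi^\flat=(\pi,\pi^{1/p},\dots)\in\cO_C^\flat$. Let
\[
R_m^\square:=\cO_C\{t_0^{1/p^m},\dots,t_r^{1/p^m},t_{r+1}^{\pm1/p^m},\dots,t_d^{\pm1/p^m}\}/
(t_0^{1/p^m}\cdots t_r^{1/p^m}-\pi^{1/p^m})
\]
and $R_m:=R\otimes_{R^\square}R_m^\square$, where $R^\square$ is the ring $R^\square_m$ for $m=0$
and $m\ge 1$ in the definition of $R_m$. Let $R_\infty^\square$ and $R_\infty$ be the $p$-adically
completed direct limits. The ring $R_\infty^\square$ has a topological $\cO_C$-basis formed by the
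monomials $t^a$ with $a\in\Z[\frac1p]^{d+1}$ and $\min(a_0,\dots,a_r)=0$. The $p$-th power map
permutes them, so $R^\square_\infty$ is perfectoid. Hence so is $R_\infty$, which is $p$-adically
\'etale over it. Each $R_m$ is $\cO_C$-flat with reduced special fiber, so
$R_m=R_m[\frac1p]^\circ$. Therefore
\[
U_\infty:=\varprojlim\Spa(R_m[\tfrac1p],R_m)
\]
is affinoid perfectoid with $\wh\cO^+(U_\infty)=R_\infty$. It is the $\Delta$-cover of $U_C$
obtained by extracting $p$-power roots of the units $t_1,\dots,t_d$, where $\gamma_j$ multiplies
$t_j^{1/p^m}$ by $\zeta_{p^m}$. The character by which $\Delta$ acts on $t^a$ is given by the
weight
\[
w(a):=(a_1-a_0,\dots,a_r-a_0,a_{r+1},\dots,a_d)\in\Z[\tfrac1p]^d.
\]

\subsection{The ring $\bA(U_\infty)$}\label{deform}
Completions in this paragraph are $(p,\xi)$-adic. Let $S_\infty^\square$ be defined like
$R_\infty^\square$, with $A$, $[\pi^\flat]$, and variables $x_j$ in place of $\cO_C$, $\pi$, and
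$t_j$. It has the topological $A$-basis $x^a$, and we let $\gamma_j$ multiply $x^a$ by
$[\epsilon^{w_j(a)}]$. For $c\in(\Z[\frac1p]/\Z)^d$, let $S_c^\square$ be the closed span of the
$x^a$ with $w(a)\equiv c$. Then $S^\square:=S_0^\square$ is a ring with
$S^\square/\xi=R^\square$, and each $S_c^\square$ is an $S^\square$-module. Let $S$ be the
complete, formally \'etale $S^\square$-algebra that lifts $R$, and set
$S_c:=S\wh\otimes_{S^\square}S_c^\square$. By \'etaleness, the action of $\Delta$ on $S^\square$
extends uniquely to an action on $S$ that is trivial on $R$. We record three facts.

(i) \emph{Each $S_c$ is the completion of a free $A$-module.} Indeed, $S_c/(p,\xi)^n$ is flat
over $A/(p,\xi)^n$ for all $n$, so it suffices to see that $S_c/(p,\xi)$ is free over $\cO_C/p$.
If $p^mc=0$, this module is the base change of a flat module over the Artinian local ring
$\cO_{K(\pi^{1/p^m})}/p$, and such a module is free.

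(ii) \emph{We have $\wh\bigoplus_cS_c\cong\bA(U_\infty)$, compatibly with $\Delta$.} Sending
$x_j^{1/p^m}$ to $[(t_j^\flat)^{1/p^m}]$ defines an equivariant map
$S_\infty^\square\to\bA(U_\infty)$. By \'etaleness, it extends to an equivariant map from
$S\wh\otimes_{S^\square}S_\infty^\square=\wh\bigoplus_cS_c$ that is the identity of $R_\infty$
modulo $\xi$. Both sides are $\xi$-adically complete and $\xi$-torsion free, so this map is
bijective.

(iii) \emph{On $S_c/\mu$, the element $\gamma_j$ acts as the scalar $[\epsilon^{c_j}]$}, where we
represent $c_j$ in $[0,1)$. This is clear for $S_c^\square/\mu$. In particular, $\Delta$ acts
trivially on $S^\square/\mu$, so, by \'etaleness, also on each $S/(\mu,p^n)$. The claim then holds
for each $S_c/(\mu,p^n)$, and $S_c/\mu$ is $p$-adically separated by (i).

\begin{lemma}\label{koszul}
The element $f$ kills the cohomology of $\Kos(\wh\bigoplus_{c\ne0}S_c)$, and the cohomology of
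$\Kos(\bA(U_\infty))/f$ has no nonzero almost zero element.
\end{lemma}

\begin{proof}
Let $c$ have order $p^m$ with $m\ge1$, and set $v_j:=[\epsilon^{c_j}]-1$. Every $v_j$ is divisible
by $\mu_m$, and $v_j=u\mu_m$ with $u\in A^\times$ if $c_j$ has order $p^m$. For such a $j$, by
(iii),
\[
\gamma_j-1=\mu_m\bigl(u+\tfrac{\mu}{\mu_m}\psi\bigr)\quad\text{on }S_c
\]
for an $A$-linear endomorphism $\psi$ that commutes with $\Delta$. The second factor is invertible
because $\xi$ divides $\mu/\mu_m$. Since $\mu_m$ divides $f$, we get $f=(\gamma_j-1)\psi'$ with
$\psi'$ commuting with $\Delta$. Thus $f$ is $A$-linearly null-homotopic on $\Kos(S_c)$. The
homotopies extend to the completed direct sum, which gives the first claim.

By (i)--(iii), the complex $\Kos(\bA(U_\infty))/f$ is a $p$-adically completed direct sum of
complexes $\Kos(A/f;v_1,\dots,v_d)$. For $c=0$, the differential is zero. For $c$ of order
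$p^m>1$, a change of basis of $A^d$ turns $(v_1,\dots,v_d)$ into $(\mu_m,0,\dots,0)$, so we get a
sum of shifts of $\mu_m\colon A/f\to A/f$. The kernel and the cokernel of this map are isomorphic
to $A/\mu_m$, and its image to $A/(f/\mu_m)$. These modules are $p$-torsion free, so completion
commutes with cohomology. Each cohomology module $H$ is therefore $p$-torsion free and
$p$-adically separated, and $H/p$ is a direct sum of modules $\cO_C^\flat/\mu_m$ with $m\ge1$. By
considering valuations, we see that $H/p$ has no nonzero almost zero element. An almost zero
element of $H$ is then infinitely $p$-divisible, and so vanishes.
\end{proof}

We keep the notation $\chi_I$ for the images of these classes in $H^{|I|}(U_C,\wh\cO)$.

\begin{prop}\label{local}
The object $L\eta_fR\Gamma(U_C,\bA)$ is derived $\xi$-adically complete. The $\chi_I$ with $|I|=n$
form an $R[\frac1p]$-basis of $H^n(U_C,\wh\cO)$, and the natural map
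\[
H^n\bigl((L\eta_fR\Gamma(U_C,\bA))/\xi\bigr)\to H^n(U_C,\wh\cO)
\]
is injective with image $\bigoplus_{|I|=n}(\zeta_p-1)^nR\cdot\chi_I$.
\end{prop}

\begin{proof}
The \v{C}ech complex $M$ of $\bA$ for the cover $U_\infty\to U_C$ is the complex of continuous
cochains, so $M\simeq\Kos(\bA(U_\infty))$. Let $V_\bullet$ be a hypercover of $U_C$ by affinoid
perfectoids that refines this cover. By \S\ref{quoted}(a), both $M$ and $\bA(V_\bullet)$ have
$p$-adically complete terms and compute $R\Gamma(U_C,\bA)$ up to a cone with almost zero
cohomology. Lemmas \ref{almost} and \ref{koszul} then give
$fH^n(M)\cong fH^n(\bA(V_\bullet))$. By Verdier's theorem \cite[V.7.4.1]{SGA4}, $H^n(U_C,\bA)$ is
the filtered direct limit of the $H^n(\bA(V_\bullet))$, so $fH^n(M)\cong fH^n(U_C,\bA)$. By Lemma
\ref{koszul}, we also have $fH^n(\Kos(S))\cong fH^n(M)$. Thus, by \S\ref{quoted}(d),
\begin{equation}\label{eta-iso}
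\eta_f\Kos(S)\xrightarrow{\ \sim\ }L\eta_fR\Gamma(U_C,\bA).
\end{equation}

By (iii), the $\gamma_j-1$ are divisible by $\mu=f\xi$ on $S$. Hence $\eta_f\Kos(S)$ is the Koszul
complex of the operators $(\gamma_j-1)/f$ on $S$, embedded in $\Kos(S)$ by $f^n$ in degree $n$. In
particular, it is derived $\xi$-adically complete. The differentials of both complexes vanish
modulo $\xi$, so the map
\[
H^n((\eta_f\Kos(S))/\xi)\to H^n(\Kos(S)/\xi)=H^n_{\cont}(\Delta,R)
=\textstyle\bigoplus_{|I|=n}R\cdot\chi_I
\]
is injective with image the multiples of $(\zeta_p-1)^n$. Finally, $\eta_f$ has no effect after
inverting $f$, and modulo $\xi$ inverting $f$ amounts to inverting $p$. So \eqref{eta-iso} shows
that $H^n_{\cont}(\Delta,R)[\frac1p]\to H^n(U_C,\wh\cO)$ is bijective, and the claims follow.
\end{proof}

\begin{rem}
In \cite{BMS18}, the sheaf $\bA$ is replaced by its derived $p$-adic completion. Lemma
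\ref{almost} also applies to the map from $M$ to the derived $p$-adic completion of
$R\Gamma(U_C,\bA)$, so \eqref{eta-iso} holds with either convention. In particular, the two
conventions give the same cohomology after inverting $\mu$, both on each $U_C$ and, by descent, on
$X_C$. Thus \S\ref{quoted}(c) is valid with either.
\end{rem}

\section{The de Rham specialization inside the generic fiber}\label{section-dR}

From now on and until the end of \S\ref{section-lattice}, $\cX$ is a proper semistable formal
$\cO_K$-scheme. We map $A\Omega_\fX$ and the de Rham complex of $X$ to a common complex of
$\Bp$-modules. The local computation then yields the de Rham specialization (Corollary
\ref{dR-spec}) and the $\Bp$-specialization (Theorem \ref{BdR}) of $R\Gamma_{\Ainf}(\fX)$ at once.

\subsection{The resolutions}\label{resolutions}
The topos of $(X_C)_{\proet}$ is coherent, so it has enough points. We therefore have the Godement
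resolution, which is an exact functor whose terms are acyclic on every object. Let $E$, $F$, and
$P$ be the complexes of sheaves on $\cX_{\et}$ obtained by evaluating on $U_C$, for variable
$\cU$, the Godement resolutions of $\bA$, $\bB$, and $\cP$. We have maps $E\to F\to P$. By
exactness, the terms of $E$ and $F$ are $\mu$-torsion free, and $P$ is filtered.

Below, we treat these complexes as presheaves on small affines and perform all operations on
sections. For $\eta_\mu$, whose terms are kernels, this agrees with the operation on sheaves, so
$\eta_\mu E$ is the pushforward to $\cX_{\et}$ of a complex that represents $A\Omega_\fX$. This
pushforward is exact, because it is the pushforward along the integral morphism
$\cX_{\overline k}\to\cX_k$ (see \cite[VIII.5.6]{SGA4}). Consequently,
\[
R\Gamma_{\Ainf}(\fX)=R\Gamma(\cX_{\et},\eta_\mu E).
\]

\subsection{The d\'ecalage of a filtered complex}\label{decalage}
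For a complex $M$ in degrees $\ge0$ with a decreasing filtration such that $\Fil^0M=M$, set
\[
\Dec(M)^n:=\{x\in\Fil^nM^n:\partial x\in\Fil^{n+1}M^{n+1}\},\qquad\Bock(M)^n:=H^n(\gr^nM).
\]
The connecting maps make $\Bock(M)$ a complex, and there is a natural map $\Dec(M)\to\Bock(M)$.
By definition, $H^n(\Dec M)$ is the image of $H^n(\Fil^nM)\to H^n(\Fil^{n-1}M)$, where
$\Fil^{-1}M:=M$. So a filtered quasi-isomorphism induces a quasi-isomorphism on $\Dec$ and an
isomorphism on $\Bock$. If the terms of $M$ are $\xi$-torsion free and the filtration is the
$\xi$-adic one, then $\Dec(M)=\eta_\xi M$ and, by \cite[6.12]{BMS18},
\begin{equation}\label{bockstein}
\Dec(M)/\xi\to\Bock(M)\quad\text{is a quasi-isomorphism.}
\end{equation}

We give $\eta_fE$ and $F$ the $\xi$-adic filtrations. We give the complex
$\Omega^\bullet\colon\cU\mapsto\Omega^\bullet_{X/K}(U)$ the filtration by the $\Omega^{\ge n}$, so
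that $\Dec(\Omega^\bullet)=\Bock(\Omega^\bullet)=\Omega^\bullet$. The maps
$\eta_fE\to F\to P\leftarrow\Omega^\bullet$ are filtered, and the middle one is a filtered
quasi-isomorphism by the Poincar\'e lemma. We obtain a commutative diagram
\begin{equation}\label{diagram}
\begin{CD}
\eta_\mu E=\Dec(\eta_fE) @>>> \Dec(F) @>{\sim}>> \Dec(P) @<<< \Omega^\bullet\\
@VVV @VVV @VVV @|\\
\Bock(\eta_fE) @>>> \Bock(F) @= \Bock(P) @<{h}<< \Omega^\bullet.
\end{CD}
\end{equation}

\begin{prop}\label{image}
Functorially in a small $\cU$, the map $h$ extends to an isomorphism of complexes
$\Omega^\bullet_{X_C/C}(U_C)\cong\Bock(P)(\cU)$. Under it, the map $\Bock(\eta_fE)\to\Bock(P)$
identifies $\Bock(\eta_fE)(\cU)$ with the subcomplex
$\omega^\bullet(\cU)\wh\otimes_{\cO_K}\cO_C$.
\end{prop}

\begin{proof}
The maps $\bB\to\cP\leftarrow\Omega_X^\bullet$ are maps of filtered differential graded algebras.
Hence $h$ is a homomorphism of graded rings from $\Omega^\bullet(\cU)$ to the
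$R[\frac1p]$-algebra
\[
\textstyle\bigoplus_n\Bock(P)^n(\cU)=\bigoplus_nH^n(U_C,\xi^n\bB/\xi^{n+1}\bB).
\]
In degree $0$, it is the natural map $R_0[\frac1p]\to R[\frac1p]$. It therefore extends uniquely
to an $R[\frac1p]$-linear map $h_C$ from $\Omega^\bullet_{X_C/C}(U_C)$. This extension involves no
chart and is functorial in $\cU$.

We now choose a chart. Up to sign, $h$ is given in degree $1$ by the connecting map of
\[
0\to\xi\bB/\xi^2\bB\to\gr^1\cO\bB\xrightarrow{\nabla}\wh\cO\otimes\Omega^1_X\to0.
\]
Over $U_\infty$, the form $d\log t_j$ lifts to $z_j:=t_j/[t_j^\flat]-1\in\gr^1\cO\bB$, and for
$\gamma\in\Delta$,
\[
\gamma z_j-z_j=([\epsilon]^{-\chi_j(\gamma)}-1)\cdot t_j/[t_j^\flat]
=-\chi_j(\gamma)\mu\quad\text{in }\gr^1.
\]
So $h(d\log t_j)=\pm\mu\chi_j$ and, by multiplicativity, $h(d\log t_I)=\pm\mu^{|I|}\chi_I$. By
Proposition \ref{local}, $h_C$ sends a basis to a basis, so it is bijective. By the same
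proposition, $\Bock(\eta_fE)^n(\cU)$ injects into $\Bock(P)^n(\cU)$ with image
\[
\textstyle\bigoplus_{|I|=n}R\cdot\xi^nf^n\chi_I=\bigoplus_{|I|=n}R\cdot h(d\log t_I)
=h_C\bigl(\omega^n(\cU)\wh\otimes\cO_C\bigr).
\]

It remains to compare the differentials. The Bockstein differential is $C$-linear, and it
preserves $\omega^\bullet(\cU)\wh\otimes\cO_C$ because this is the image of a map of complexes. It
is therefore $p$-adically continuous on this submodule. Since $h$ is a map of complexes, it agrees
with the de Rham differential on $\omega^\bullet(\cU)$, whose $\cO_C$-span is dense. So the two
differentials agree.
\end{proof}

To pass to global sections, let $\cU_\bullet$ be an \'etale hypercover of $\cX$ whose terms are
finite disjoint unions of small affines; such hypercovers are cofinal. For a complex of presheaves
$M$, let $\cG(M)$ be the total complex of $M(\cU_\bullet)$. The functor $\cG$ commutes with
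localization and preserves derived completeness. By descent, $\cG(\omega^\bullet)$,
$\cG(\Omega^\bullet)$, $\cG(E)$, and $\cG(P)$ compute $R\Gamma_{\ldR}(\cX/\cO_K)$,
$R\Gamma_{\dR}(X/K)$, $R\Gamma(X_C,\bA)$, and $R\Gamma(X_C,\bB)$, respectively.

\begin{cor}\label{dR-spec}
The object $Q:=R\Gamma_{\Ainf}(\fX)$ is a perfect complex of $A$-modules. It is computed by
$\cG(\eta_\mu E)$, and the left vertical map of \eqref{diagram} induces an isomorphism
\begin{equation}\label{dR-iso}
Q/\xi\cong R\Gamma_{\ldR}(\cX/\cO_K)\otimes_{\cO_K}\cO_C.
\end{equation}
\end{cor}

\begin{proof}
By Proposition \ref{local} and \S\ref{quoted}(d), the complex $\cG(\eta_\mu E)$ is derived
$\xi$-adically complete. By \eqref{bockstein} and Proposition \ref{image}, its reduction modulo
$\xi$ is the derived $p$-adic completion of $R\Gamma_{\ldR}(\cX/\cO_K)\otimes\cO_C$. Since $\cX$ is
proper, $R\Gamma_{\ldR}(\cX/\cO_K)$ is perfect, so this completion has no effect. By the derived
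Nakayama lemma, every refinement of $\cU_\bullet$ induces a quasi-isomorphism on
$\cG(\eta_\mu E)$. Verdier's theorem then shows that $\cG(\eta_\mu E)$ computes
$R\Gamma(\cX_{\et},\eta_\mu E)=Q$. Finally, a derived $\xi$-adically complete complex of
$A$-modules that is perfect modulo $\xi$ is perfect \cite[Tag 09AW]{SP}.
\end{proof}

The inclusion $\eta_\mu E\subset E$ is an equality after inverting $\mu$, so \S\ref{quoted}(c)
gives
\begin{equation}\label{et-iso}
H^i(Q)[\tfrac1\mu]\cong H^i(X_C,\bA)[\tfrac1\mu]\cong H^i_{\et}(X_C,\Z_p)\otimes A[\tfrac1\mu].
\end{equation}

\begin{thm}\label{BdR}
The top row of \eqref{diagram} induces an isomorphism
\begin{equation}\label{BdR-iso}
Q\otimes^L_A\Bp\cong R\Gamma_{\dR}(X/K)\otimes_K\Bp.
\end{equation}
Modulo $\xi$, it is the base change of \eqref{dR-iso} to $C$. After inverting $\xi$, it induces on
cohomology the composite of \eqref{et-iso} and the de Rham comparison isomorphism.
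\end{thm}

\begin{proof}
Set $N:=\cG(\Dec P)\simeq\cG(\eta_\xi F)$. The top row of \eqref{diagram} gives $\Bp$-linear maps
\[
Q\otimes^L_A\Bp\to N\leftarrow R\Gamma_{\dR}(X/K)\otimes_K\Bp.
\]
The outer terms are perfect, so they are derived $\xi$-adically complete. The same holds for $N$.
Indeed, by \S\ref{quoted}(a), each $F(\cU)$ is computed by the \v{C}ech complex of $U_\infty$,
which is complete, and $\eta_\xi$ preserves derived completeness. By \eqref{bockstein} and
Proposition \ref{image},
\[
N/\xi\cong\cG(\Bock P)\cong R\Gamma_{\dR}(X/K)\otimes_KC.
\]
The bottom row of \eqref{diagram} shows that, modulo $\xi$, the left map is the base change of
\eqref{dR-iso} and the right map is the identity. So both maps are isomorphisms, and the claim
about the reduction follows.

The inclusion $\Dec(P)\subset P$ gives a map $N\to R\Gamma(X_C,\bB)$, which is an isomorphism
after inverting $\xi$ because $\eta_\xi F\subset F$ is. Its restriction to $Q$ is
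$Q\to R\Gamma(X_C,\bA)\to R\Gamma(X_C,\bB)$, and its restriction to $R\Gamma_{\dR}(X/K)$ is
induced by $\Omega_X^\bullet\to\cP$. These are the maps that define \eqref{et-iso} and the de Rham
comparison isomorphism.
\end{proof}

\section{The identification of the lattice}\label{section-lattice}

By Theorem \ref{BdR}, the $\Bp$-lattice determined by $\Ainf$-cohomology is the one used in
\S\ref{fargues}. To deduce Theorem \ref{main}, we still need the freeness of $H^i_{\Ainf}(\fX)$,
which the following lemma supplies.

\begin{lemma}\label{free}
Let $Q$ be a perfect complex of $A$-modules such that $H^i(Q/\xi)$ and $H^{i+1}(Q/\xi)$ are
torsion free over $\cO_C$. If the rank of $H^i(Q/\xi)$ equals the dimension of
$H^i(Q\otimes^L_A\BdR)$, then $H^i(Q)$ is finite free and its formation commutes with every base
change.
\end{lemma}

\begin{proof}
Since $A$ is local, we may represent $Q$ by a bounded complex of finite free modules whose
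differentials vanish modulo the maximal ideal. Let $n\in\{i-1,i\}$. The cokernel of
$\partial^n\colon Q^n/\xi\to Q^{n+1}/\xi$ is an extension of a submodule of $Q^{n+2}/\xi$ by
$H^{n+1}(Q/\xi)$. So it is finitely generated and torsion free, and hence free over $\cO_C$. The
surjection onto it from $Q^{n+1}/\xi$ is bijective modulo the maximal ideal, and so is bijective.
Thus $\partial^{i-1}$ and $\partial^i$ vanish modulo $\xi$, and $H^i(Q/\xi)=Q^i/\xi$.

The hypothesis on ranks now says that $H^i(Q\otimes\BdR)$ has the same dimension as
$Q^i\otimes\BdR$. This forces $\partial^{i-1}$ and $\partial^i$ to vanish over $\BdR$, and so over
its subring $A$. Hence $Q^i[-i]$ is a direct summand of $Q$ whose complement has no term in degree
$i$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Set $Q:=R\Gamma_{\Ainf}(\fX)$ and $M:=H^i(Q)$. By \eqref{dR-iso}, the modules $H^i(Q/\xi)$ and
$H^{i+1}(Q/\xi)$ are free. By \eqref{dR-iso} and \eqref{BdR-iso}, both ranks in Lemma \ref{free}
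equal $\dim_KH^i_{\dR}(X/K)$. So $M$ is finite free and commutes with base change. By
\eqref{et-iso}, the module $T=H^i_{\et}(X_C,\Z_p)$ is then free, and $M$ is a submodule of
$T\otimes A[\frac1\mu]$ with $M[\frac1\mu]=T\otimes A[\frac1\mu]$.

The Frobenius of $\bA$ maps $\eta_\mu E$ bijectively onto the subcomplex
$\eta_{\varphi(\mu)}E=\eta_{\varphi(\xi)}\eta_\mu E$ of $\eta_\mu E$. This subcomplex becomes all
of $\eta_\mu E$ after inverting $\varphi(\xi)$, so $M$ is a Breuil--Kisin--Fargues module. The maps
$M\to H^i(X_C,\bA)\leftarrow T\otimes A$ that define \eqref{et-iso} commute with $\varphi$ and
with $G$. So the Frobenius and the $G$-action of $M$ are induced by those of $T\otimes A$. By
Theorem \ref{BdR},
\[
M\otimes_A\Bp=H^i_{\dR}(X/K)\otimes_K\Bp\quad\text{inside}\quad T\otimes\BdR.
\]
Thus $M$ satisfies \eqref{fargues-char}, and $M=M(T)$ compatibly with $\varphi$ and $G$.

Finally, by the assertion of Theorem \ref{BdR} about the reduction modulo $\xi$,
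\[
M(T)/\xi=H^i(Q/\xi)=H^i_{\ldR}(\cX/\cO_K)\otimes_{\cO_K}\cO_C
\quad\text{inside}\quad H^i_{\dR}(X/K)\otimes_KC.
\]
Intersecting with $H^i_{\dR}(X/K)$ gives $L^i_{\dR}(X)=H^i_{\ldR}(\cX/\cO_K)$. \qed

\section{Independence of the model in the presence of torsion}\label{section-duality}

In this section, we work with schemes and prove Theorem \ref{torsion}. The lattices
$\Lambda^*(\cY)$ are dual to one another under the cup product. It therefore suffices to show that
classes from two different models pair integrally, and this can be seen on a normal model that
maps to both.

\subsection{Forms on a normal model}\label{normal}
Let $a\colon\cZ\to\Spec(\cO_K)$ be proper and flat, with $\cZ$ normal and with a smooth generic
fiber $Z$ of pure dimension $d$. Suppose that $a$ is smooth at the generic points of the special
fiber. Then the complement of the smooth locus $j\colon\cZ^{\mathrm{sm}}\hookrightarrow\cZ$ has
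codimension $\ge2$, so
\[
\wt\Omega^\bullet:=j_*\Omega^\bullet_{\cZ^{\mathrm{sm}}/\cO_K}
\]
is a differential graded algebra with coherent terms. Let $\tr\colon H^{2d}_{\dR}(Z/K)\to K$ be the
trace map, which is induced by the Serre duality trace on $H^d(Z,\Omega^d)$.

\begin{lemma}\label{trace}
The map $\tr$ sends the image of $H^{2d}(\cZ,\wt\Omega^\bullet)$ into $\cO_K$.
\end{lemma}

\begin{proof}
The fibers of $a$ have dimension $d$, so coherent cohomology vanishes in degrees $>d$, and
$H^d(\cZ,\wt\Omega^d)\to H^{2d}(\cZ,\wt\Omega^\bullet)$ is surjective. The lowest cohomology sheaf
of the dualizing complex $a^!\cO_K$ lies in degree $-d$, satisfies $(S_2)$
\cite[Tag 0AWE]{SP}, and restricts to $\Omega^d$ on $\cZ^{\mathrm{sm}}$. Hence it is
$\wt\Omega^d$. The resulting map $\wt\Omega^d[d]\to a^!\cO_K$ gives, by adjunction, a map
$H^d(\cZ,\wt\Omega^d)\to\cO_K$ that becomes the Serre duality trace after inverting $p$.
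\end{proof}

\begin{lemma}\label{selfdual}
Let $\cY$ be a proper semistable $\cO_K$-scheme whose generic fiber $Y$ has pure dimension $d$. If
$x\in H^i_{\dR}(Y/K)$ satisfies $\tr(x\cup y)\in\cO_K$ for all $y\in\Lambda^{2d-i}(\cY)$, then
$x\in\Lambda^i(\cY)$.
\end{lemma}

\begin{proof}
The scheme $\cY$ is a local complete intersection and satisfies the hypotheses of
\S\ref{normal}. The vector bundles $\omega^n$ agree with $\Omega^n$ on the smooth locus, so
$\omega^\bullet=\wt\Omega^\bullet$ and $a^!\cO_K=\omega^d[d]$. The complex
$R\Gamma(\cY,\omega^\bullet)$ has no cohomology in degrees $>2d$, so Lemma \ref{trace} gives a
pairing
\[
R\Gamma(\cY,\omega^\bullet)\otimes^L_{\cO_K}R\Gamma(\cY,\omega^\bullet)\to\cO_K[-2d].
\]
On the graded pieces of the filtration by the $\omega^{\ge n}$, it induces the Grothendieck
duality pairings between $R\Gamma(\cY,\omega^n)$ and $R\Gamma(\cY,\omega^{d-n})$. So it is
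perfect. By the universal coefficient theorem, the map
\[
H^i_{\ldR}(\cY/\cO_K)\to\Hom(H^{2d-i}_{\ldR}(\cY/\cO_K),\cO_K)
\]
is surjective. Hence some element of $\Lambda^i(\cY)$ defines the same functional as $x$. It equals
$x$, because the pairing is perfect over $K$.
\end{proof}

\subsection{Proof of Theorem \ref{torsion}}
We may assume that $Y$ has pure dimension $d$. Let $\cZ$ be the normalization of the closure of
the graph of $g$ in $\cY\times_{\cO_K}\cX$. Its generic fiber is $Y$. By the reduced fiber theorem
\cite[Tag 09IL]{SP}, there is a finite extension $K'/K$ such that the normalization of
$\cZ_{\cO_{K'}}$ is smooth over $\cO_{K'}$ at the generic points of its special fiber. Base change
to $\cO_{K'}$ preserves semistability in the sense of \S\ref{setup} and replaces each $\Lambda^i$
by $\Lambda^i\otimes\cO_{K'}$. We may therefore assume that $K'=K$, so that \S\ref{normal} applies
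to $\cZ$.

A function on a smooth $\cO_K$-scheme that is invertible on the generic fiber is locally a power
of a uniformizer of $K$ times a unit, so its logarithmic differential is regular. Applying this to
the coordinates $t_j$ of charts, we see that the logarithmic forms of both $\cX$ and $\cY$ pull
back to sections of $\wt\Omega^\bullet$. Consequently, for $x\in\Lambda^i(\cX)$ and
$y\in\Lambda^{2d-i}(\cY)$, the classes $g^*x$ and $y$ both come from
$H^*(\cZ,\wt\Omega^\bullet)$, and so does their product. By Lemma \ref{trace},
$\tr(g^*x\cup y)\in\cO_K$. By Lemma \ref{selfdual}, $g^*x\in\Lambda^i(\cY)$.

For two models of the same $X$, we apply this to $g=\mathrm{id}$ in both directions. \qed

\end{document}
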